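\documentclass[11pt,reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[A short proof of the matrix Kawada--It\^o theorem]{A Short Proof of the
Matrix Kawada--It\^o Theorem on Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{abstract}
A positive idempotent $M_n$-valued measure on a locally compact group is an
orthogonal sum of Haar measures of compact subgroups. Jabbari recently proved
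this by means of a projection-valued dilation and tensor products of unitary
representations. We give a short elementary proof in the same generality. A
variance identity shows that the increments of harmonic functions between two
given points form a subspace of $\C^n$ invariant under the measure. It follows
that an irreducible positive idempotent is carried by its own stabilizer, and
is therefore a Haar measure. The scalar Kawada--It\^o theorem is not assumed;
it is obtained as the case $n=1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An idempotent probability measure on a locally compact group is invariant under
translation by each point of its support. This makes it the Haar measure of a
compact subgroup, which is the Kawada--It\^o theorem. Positive matrix-valued
idempotents lack this invariance. On the group $\{e,s\}$ of order two, for
instance, $\operatorname{diag}(\delta_e,\frac12(\delta_e+\delta_s))$ charges
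$s$ but is not invariant under $s$.

We show that the invariance does hold for \emph{irreducible} positive
idempotents, those whose values have no common invariant subspace other than
$\{0\}$ and $\C^n$. Every positive matrix measure is an orthogonal sum of
irreducible ones, so this is enough to classify all positive idempotents.

\subsection*{The theorem}
Write $m_K$ for the Haar probability measure of a compact subgroup $K$ of a
locally compact group $G$. The following result is due to Jabbari
\cite[Theorem~4.15]{Jabbari}. Theorem~\ref{thm:main} gives the complete
statement, including the intrinsic description of the summands.

\medskip\noindent\textbf{Classification Theorem.}
\emph{Every positive $\mu\in M(G,M_n)$ with $\mu*\mu=\mu$ can be written, in
only one way apart from the order of the terms, as
\begin{equation}\label{eq:decomposition}
  \mu=\sum_{j=1}^r m_{K_j}\otimes E_j,
\end{equation}
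with distinct compact subgroups $K_j$ and mutually orthogonal nonzero
projections $E_j$. Hence any two values of $\mu$ commute.}

\subsection*{Why an irreducible idempotent is a Haar measure}
Suppose that $\mu(G)=I_n$, and let $W$ be the density of $\mu$ with respect to
$\tr\mu$. Let $\cH$ be the space of $\C^n$-valued harmonic functions obtained
by convolving compactly supported continuous functions with $\mu$, and put
\[
  R_a=\{h(a)-h(e):h\in\cH\}\subseteq\C^n\qquad(a\in G).
\]
This subspace is zero exactly when translation by $a$ fixes $\mu$. Expanding a
square gives
\[
  W(y)h(xy)=W(y)h(x)\quad\text{for almost every }y
\]
(Lemma~\ref{lem:variance}), and we use this identity twice. It shows that
$R_a$ is invariant under the values of $\mu$ (Lemma~\ref{lem:invariant}), and
that $R_a\ne\C^n$ for $a$ in the support of $\mu$. If $\mu$ is irreducible,
then $R_a=\{0\}$ on the support, which is the invariance we wanted.

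\subsection*{Relation to earlier work and scope}
The scalar theorem was proved for compact groups by Kawada and It\^o
\cite{KawadaIto}, and for locally compact groups by Kelley \cite{Kelley}, Pym
\cite{Pym} and Loynes \cite{Loynes}; see the survey \cite{Salmi}.

The only earlier proof of the general matrix theorem that we know is the one in
\cite{Jabbari}. It takes a Naimark dilation of $\mu$, integrates unitary
representations against it, and shows that the resulting compressions on
different tensor legs commute. Faithfulness of the regular representation of
$G\times G$ on measures then gives commutativity of the values of $\mu$, and
the scalar theorem finishes the argument. None of these steps is needed here.
We use only linear algebra, basic integration theory, and the facts about Haar
measure listed in Section~\ref{sec:setting}.

Several ingredients are borrowed, although all are proved below.
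Lemma~\ref{lem:variance} is a version for continuous functions of the variance
argument in \cite[Lemma~A.1]{Jabbari}, which is used there for special cases on
second-countable groups. The routine treatment of the total mass and of
uniqueness also follows \cite{Jabbari}, and the final appeal to uniqueness of
Haar measure is as in \cite[Proposition~A.9]{Jabbari}.
Formula~\eqref{eq:averaging} is a vector-valued form of the averaging identity
$T(g\,Tf)=Tg\,Tf$, which was studied by Birkhoff and connected with idempotent
measures by Kelley \cite{Kelley}.

What we add is the direct proof of Lemma~\ref{lem:invariant} and its
combination with irreducibility. In \cite[Remark~A.10]{Jabbari} the
corresponding invariance, that of the stabilizer subspaces, is deduced
\emph{from} the classification, and the variance estimates obtained there are
noted to stop short of it. The applications to convolution semigroups in
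\cite{Jabbari} are not discussed here.

Section~\ref{sec:setting} sets up notation, Section~\ref{sec:variance} contains
the variance computation, and Section~\ref{sec:idempotents} proves the theorem.

\section{Setting and standard facts}\label{sec:setting}

Let $G$ be an arbitrary locally compact Hausdorff group with identity $e$ and
\emph{right} Haar measure $dx$. The space $M(G,M_n)$ consists of the $n\times n$
matrices of finite complex Radon measures on $G$. Convolution is defined by
\[
  \int f\,d(\mu*\nu)=\int d\mu(y)\int f(yz)\,d\nu(z)\qquad(f\in C_c(G)),
\]
and satisfies $(\mu*\nu)(G)=\mu(G)\nu(G)$. We call $\mu$ \emph{positive} if
$\mu(D)\ge0$ for all Borel sets $D$. In that case $\lambda=\tr\mu$ is a finite
positive Radon measure, and the Radon--Nikodym theorem gives
\[
  d\mu(y)=W(y)\,d\lambda(y),\qquad W(y)\ge0,\quad \tr W(y)=1.
\]
In particular $0<\|W(y)\|\le1$.

A subspace $V\subseteq\C^n$ is \emph{invariant} if $\mu(D)V\subseteq V$ for all
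Borel $D$. A Radon measure is determined by its integrals over $C_c(G)$, so it
is equivalent to require $(\int g\,d\mu)V\subseteq V$ for all $g\in C_c(G)$.
We call $\mu$ \emph{irreducible} if $\{0\}$ and $\C^n$ are the only invariant
subspaces.

We use three textbook facts \cite[Ch.~2]{Folland}.
\begin{enumerate}
\item[(F1)] The left (or right) Haar measure of a locally compact group is
unique up to a constant, is positive on nonempty open sets, and is finite only
if the group is compact.
\item[(F2)] If $f\in C_c(G)$, then $\sup_x|f(sx)-f(x)|\to0$ as $s\to e$.
\item[(F3)] If $f$ is bounded, continuous and integrable, and $\nu$ is a finite
complex Radon measure, then $x\mapsto\int f(xy)\,d\nu(y)$ is integrable, with
integral $\nu(G)\int f(x)\,dx$.
\end{enumerate}
For (F3), reduce by linearity to $f\ge0$ and $\nu\ge0$, interchange the
integrals, and use right invariance. The interchange needs no
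$\sigma$-finiteness, because the integrand is a directed supremum of
nonnegative compactly supported continuous functions
\cite[\S\S7.2, 7.4]{FollandRA}.

\section{An elementary variance formula}\label{sec:variance}

Let $\mu\in M(G,M_n)$ be positive, with $\mu*\mu=\mu$ and $\mu(G)=I_n$. For
bounded continuous $\varphi:G\to\C^n$ put
\[
  T\varphi(x)=\int W(y)\varphi(xy)\,d\lambda(y),
\]
and let $\cH=\{T\varphi:\varphi\in C_c(G,\C^n)\}$. Every $h=T\varphi\in\cH$ is
bounded. By (F2), $\sup_x\|h(sx)-h(x)\|\to0$ as $s\to e$, so $h$ is continuous.
By (F3), $h$ is integrable, and hence square integrable. Finally $h$ is
harmonic, in the sense that $Th=h$: idempotence gives
\[
  Th(x)=\int d\mu(y)\int d\mu(z)\,\varphi(xyz)
       =\int d(\mu*\mu)(w)\,\varphi(xw)=h(x).
\]

\begin{lemma}\label{lem:variance}
For each $h\in\cH$ and each $x\in G$,
\[
  W(y)h(xy)=W(y)h(x)\quad\text{for $\lambda$-almost every }y.
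\]
\end{lemma}

\begin{proof}
The function
\[
  q(x)=\int\bigl\|W(y)^{1/2}\bigl(h(xy)-h(x)\bigr)\bigr\|^2\,d\lambda(y)
\]
is nonnegative. It is continuous, since the integrand at $sx$ tends to the
integrand at $x$, uniformly in $y$, as $s\to e$. Expanding the square and using
$Th=h$ and $\int W\,d\lambda=I_n$, we get
\[
  q(x)=\tr\int W(y)\,h(xy)h(xy)^*\,d\lambda(y)-\|h(x)\|^2.
\]
Now (F3), applied to the entries of $hh^*$ and of $\mu$, gives
\[
  \int q(x)\,dx
  =\tr\Bigl(\mu(G)\int h(x)h(x)^*\,dx\Bigr)-\int\|h(x)\|^2\,dx=0.
\]
By (F1), $q(x)=0$ for every $x$. So the integrand defining $q(x)$ vanishes for
$\lambda$-almost every $y$, and the lemma follows.
\end{proof}

\section{Classification of positive idempotents}\label{sec:idempotents}

For $u\in\C^n$, let $\mu u$ denote the vector measure $D\mapsto\mu(D)u$.

\begin{theorem}[Matrix Kawada--It\^o theorem \cite{Jabbari}]\label{thm:main}
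Let $G$ be a locally compact group, and let $\mu\in M(G,M_n)$ be a positive
measure with $\mu*\mu=\mu$.
\begin{enumerate}
\item[(a)] For some $0\le r\le n$, formula \eqref{eq:decomposition} holds with
distinct compact subgroups $K_1,\dots,K_r$ and mutually orthogonal nonzero
projections $E_1,\dots,E_r$ whose sum is $\mu(G)$. The values of $\mu$ commute,
and they vanish on $\ker\mu(G)=\bigcap_j\ker E_j$.
\item[(b)] The pairs $(K_j,E_j)$ in \textup{(a)} are unique up to order. They
satisfy
\begin{align*}
  \Ran E_j&=\{u\in\C^n:\mu(D)u=m_{K_j}(D)u\text{ for all Borel }D\},\\
  K_j&=\{a\in G:\delta_a*(\mu u)=\mu u\}\qquad(0\ne u\in\Ran E_j).
\end{align*}
\end{enumerate}
Conversely, every sum as in \textup{(a)} is a positive idempotent.
\end{theorem}

The next lemma is the step that deals with noncommutativity.

\begin{lemma}\label{lem:invariant}
In the setting of Section~\ref{sec:variance}, the subspace
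$R_a=\{h(a)-h(e):h\in\cH\}$ is invariant for every $a\in G$.
\end{lemma}

\begin{proof}
Let $h\in\cH$ and $g\in C_c(G)$. The function $x\mapsto g(x)(h(x)-h(a))$ lies
in $C_c(G,\C^n)$, so its image $k$ under $T$ lies in $\cH$. By
Lemma~\ref{lem:variance}, for every $x\in G$,
\begin{equation}\label{eq:averaging}
\begin{split}
  k(x)&=\int g(xy)\,W(y)\bigl(h(xy)-h(a)\bigr)\,d\lambda(y)\\
      &=\Bigl(\int g(xy)\,d\mu(y)\Bigr)\bigl(h(x)-h(a)\bigr).
\end{split}
\end{equation}
Evaluating at $x=a$ and at $x=e$, we obtain
\[
  \Bigl(\int g\,d\mu\Bigr)\bigl(h(a)-h(e)\bigr)=k(a)-k(e)\in R_a.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:irreducible}
If $\mu\in M(G,M_n)$ is an irreducible positive idempotent with $\mu(G)=I_n$,
then $\mu=m_K\otimes I_n$ for a compact subgroup $K$.
\end{proposition}

\begin{proof}
Consider the subgroup $K=\{a\in G:\delta_a*\mu=\mu\}$. Since
$T\varphi(a)=\int d(\delta_a*\mu)(y)\,\varphi(y)$ for
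$\varphi\in C_c(G,\C^n)$, we have
\[
  K=\{a:h(a)=h(e)\text{ for all }h\in\cH\}=\{a:R_a=\{0\}\}.
\]
In particular $K$ is closed.

Let $a\notin K$. By Lemma~\ref{lem:invariant} and irreducibility, $R_a=\C^n$.
Choose $h_1,\dots,h_n\in\cH$ so that the vectors $h_i(y)-h_i(e)$ form a basis
of $\C^n$ at $y=a$. By continuity they form a basis for all $y$ in an open
neighborhood $U$ of $a$. By Lemma~\ref{lem:variance} with $x=e$, the nonzero
matrix $W(y)$ annihilates all $n$ of them for $\lambda$-almost every $y$.
Hence $\lambda(U)=0$.

Thus $\supp\lambda\subseteq K$, and $\lambda(G\setminus K)=0$ by inner
regularity. For each unit vector $u$, the measure $\langle\mu(\cdot)u,u\rangle$
is therefore a left-invariant Radon probability measure on the locally compact
group $K$. By (F1), $K$ is compact and this measure is $m_K$. Polarization
gives $\mu=m_K\otimes I_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
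(a) The matrix $P=\mu(G)$ is positive and idempotent, so it is an orthogonal
projection. Since $0\le\mu(D)\le P$, every $\mu(D)$ vanishes on $\ker P$. The
values of $\mu$ are Hermitian, so orthogonal complements of invariant subspaces
are invariant. Hence $\Ran P$ is invariant, and is an orthogonal sum of at most
$n$ minimal nonzero invariant subspaces. On each of them $\mu$ restricts to an
irreducible positive idempotent whose total mass is the identity. By
Proposition~\ref{prop:irreducible}, it acts there as the scalar measure $m_K$
for some compact subgroup $K$. Collecting the subspaces that have the same $K$
gives \eqref{eq:decomposition} with $\sum_jE_j=P$. The values of $\mu$ commute
because the $E_j$ do.

(b) Fix any decomposition as in (a). For a compact subgroup $K$, put
\[
  V_K=\{u\in\C^n:\mu(D)u=m_K(D)u\text{ for all Borel }D\}.
\]
Clearly $\Ran E_j\subseteq V_{K_j}$. Let $u\in V_K$. Taking $D=G$ gives
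$u=\sum_jE_ju$, and applying $E_j$ gives $m_{K_j}(D)E_ju=m_K(D)E_ju$ for all
$D$. As $\supp m_K=K$, it follows that $E_ju=0$ unless $K_j=K$. Therefore
$V_{K_j}=\Ran E_j$, and $V_K=\{0\}$ for every other $K$. The spaces $V_K$
depend only on $\mu$, which proves uniqueness. If $0\ne u\in\Ran E_j$, then
$\mu u=m_{K_j}u$. This measure is fixed by $\delta_a$ when $a\in K_j$, and not
otherwise, since $\delta_a*m_{K_j}$ has support $aK_j$.

The converse follows from $m_K*m_K=m_K$ and $E_iE_j=\delta_{ij}E_j$.
\end{proof}

\begin{remark}\label{rem:countability}
The null set in Lemma~\ref{lem:variance} may depend on $h$ and $x$. This does
no harm: Lemma~\ref{lem:invariant} uses one pair $(h,x)$ at a time, and
Proposition~\ref{prop:irreducible} uses $n$ pairs at a time. That is why no
countability hypothesis on $G$ is needed. Unimodularity is not needed either,
since the only invariance of $dx$ that we use is right invariance.
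\end{remark}

\end{document}
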